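# Coincidence of two Swan conductors with wildly ramified coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Saito showed that the Abbes–Saito conductor of an abelian character is computed by cup products with units. We extend this to induced characters and to cohomology classes of tori and abelian varieties of any reduction type, for an arbitrary residue field of characteristic $p$. The equality holds above $p\delta/(p-1)$, where $\delta$ is a logarithmic different. The constant $p/(p-1)$ is optimal.

## 1. Introduction

**1.1.** Let $K$ be a complete discrete valuation field with residue field $F$ of characteristic $p>0$. An abelian character of $K$ has a Swan conductor defined by ramification groups [AS] and another defined by cup products [K2]. They agree by [KS, Theorem 1.3]. We prove such a comparison for coefficients which are themselves wildly ramified.

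An *extension* means an extension of complete discrete valuation fields. We extend the valuation $v$ of $K$ to every extension, and we measure all conductors with $v$. We write $\pi_K$ for a prime element and put $\varepsilon_K=v(\pi_K)$. For $L/K$ finite separable, let $c(L/K)$ be the logarithmic conductor [KS, 4.3], let $d(L/K)$ be the valuation of the different, and put
$$\delta(L/K)=d(L/K)-\varepsilon_K+\varepsilon_L .$$
This is the depth of ramification of [Hy]. It is additive in towers and vanishes for tame extensions.

**1.2.** Fix $L/K$ finite separable and put $\delta=\delta(L/K)$. Let $G$ be a torus or an abelian variety over $L$ which is *semistable*, that is, extends to a semi-abelian scheme $\mathcal G$ over $\mathcal O_L$. Put $H(L,G)=H^2(L,X^*(G))$ for a torus and $H(L,G)=H^1(L,G^t)$ for an abelian variety with dual $G^t$.

A class $\chi\in H(L,G)$ defines homomorphisms $G(L')\to \mathrm{Br}(L')$, $g\mapsto\{\chi,g\}$, for all extensions $L'/L$. They are given by the cup product or by Tate's pairing. For $g$ in the kernel of reduction, let $v(g)$ be the least valuation of its coordinates in the formal group of $\mathcal G$.

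The first conductor is
$$\mathrm{Sw}_K(\chi)=\inf\{c(M/K)\mid M/L\text{ finite separable},\ \chi_M=0\}.$$
The second one, $\mathrm{Sw}^{\rm ab}_K(\chi)$, is the least real number $r\ge p\delta/(p-1)$ with the following property.

> $(C_r)$ For every extension $K'/K$ and every composite field $L'=LK'$, we have $\mathrm{Cor}_{L'/K'}\{\chi,g\}=0$ for all $g\in G(L')$ with $v(g)>r-\delta(L'/K')$.

**Theorem 1.3.** $\mathrm{Sw}^{\rm ab}_K(\chi)=\max\bigl(\mathrm{Sw}_K(\chi),\,p\delta/(p-1)\bigr)$. *More precisely, for $r\ge p\delta/(p-1)$ the following are equivalent.*

(i) $\mathrm{Sw}_K(\chi)\le r$.

(ii) *$(C_r)$ holds.*

(iii) *$(C_r)$ holds for those $K'/K$ with separable residue extension and ramification index prime to $p$.*

We also obtain a theorem of Hasse–Arf type.

**Theorem 1.4.** *If $\mathrm{Sw}_K(\chi)>p\delta/(p-1)$, then $\mathrm{Sw}_K(\chi)\in v(L^\times)$.*

**1.5.** For $G=\mathbf G_m$, the class $\chi$ is a character of $L$, and $\mathrm{Sw}_K(\chi)$ is the largest logarithmic slope of $\mathrm{Ind}_L^K\chi$. Thus Theorem 1.3 computes slopes of non-abelian representations.

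Next let $G$ be *any* torus or abelian variety over $K$, and let $\chi\in H(K,G)$. Choose $L$ such that $G_L$ is semistable. Theorem 1.3 for the zero class gives $c(L/K)\le p\delta/(p-1)$. By the projection formula, Theorem 1.3 for $\chi_L$ then says that for $r\ge p\delta/(p-1)$ the following are equivalent:

- $\chi$ vanishes on $\mathrm{Gal}(\bar K/K)^s_{\log}$ for all $s>r$;
- $\chi$ annihilates $N_{L'/K'}(g)$ whenever $v(g)>r-\delta(L'/K')$.

If $L/K$ can be taken tame, this covers all $r\ge0$.

One would like to have Theorem 1.3 without the lower bound on $r$. This is false. For $L/K$ cyclic of degree $p$ we have $\mathrm{Sw}_K(0)=p\delta/(p-1)$, so (ii) does not imply (i) below the bound. The other implication fails as well, even above $c(L/K)$.

**Theorem 1.6.** *Let $p\ge3$. There are examples with $G=\mathbf G_m$, $\varepsilon_K=1$ and $\delta$ arbitrarily large in which $r=p\delta/(p-1)-11/2$ satisfies $c(L/K)\le \mathrm{Sw}_K(\chi)<r$, while $(C_r)$ fails for $K'=K$.*

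**1.7.** The closest earlier results are the following.

(i) The case $L=K$, $G=\mathbf G_m$ is [KS, Theorem 1.3]. We do not generalize the comparison of refined conductors in [KS, Theorem 1.5].

(ii) Over local fields with finite residue field, wildly ramified induced tori are governed by the Hasse–Herbrand function [AP], [MP]. Saito's reduction to perfect residue fields [S1], [S2] gives another way to compute the slopes of an induced character. Theorem 1.3 (iii), in contrast, involves no inseparable residue extension.

(iii) For $p$-adic fields, the relation between Tate's pairing and wild ramification was studied by McCallum [Mc] and Yamazaki [Ya]. Yamazaki, and Bright and Newton [BN], relate the Swan conductor of a Brauer class to its values at points.

**1.8.** We regard $\chi$ as a Brauer class on the Weil restriction of $G$, and follow its conductor along the congruence subgroups by the blow-up method of [K2] and [BN]. The conductor is a convex function, and the nonlinear terms of the refined conductor force slopes $\le -p$. This produces the bound $p\delta/(p-1)$.

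Above the bound, the lower estimate for $\mathrm{Sw}_K$ follows from the base change of [KS, §3] and a socle argument. The upper estimate comes from explicit extensions of small conductor, in the spirit of Krasner's close fields.

The prime-to-$p$ part of $\chi$ is split by a tame extension and kills the formal group. So **we assume that $\chi$ and all Brauer classes are $p$-primary**. We write $\pi=\pi_K$ and $\varepsilon=\varepsilon_K$.

## 2. Review and complements on conductors of Brauer classes

**2.1.** Put $H^q(K)=H^q(K,\mathbf Q_p/\mathbf Z_p(q-1))$, as defined in [K2, §1] in either characteristic. There is a functorial map $\lambda\colon\Omega^q_F(\log)\to H^{q+1}(K)$ sending $a\,d\log b_1\cdots d\log b_q$ to $\{\psi_a,b_1,\dots,b_q\}$. Here $\psi_a$ is the unramified Artin–Schreier character of $a$. We use the following facts for $\beta\in H^2(K)\subset\mathrm{Br}(K)$ ([K2, 5.1, 5.2, 6.1, 6.3], [BN, §2]).

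(K1) The conductor $n=\mathrm{sw}(\beta)\in\varepsilon\mathbf Z_{\ge0}$ is the least number $\ge 0$ such that $\{\beta,1+z\}=0$ for all $z$ in all extensions with $v(z)>n$. If $n>0$, there is a nonzero $\mathrm{rsw}_n\beta\in\mathfrak m_K^{-n/\varepsilon}\otimes\Omega^2_F(\log)$ with $\{\beta,1+z\}=\lambda(z\,\mathrm{rsw}_n\beta)$ for $v(z)\ge n$. We put $\mathrm{rsw}_n\beta=0$ if $n>\mathrm{sw}(\beta)$. Then $\mathrm{rsw}_n$ is additive and commutes with base change.

(K2) The classes of conductor $0$ are uniquely of the form $\tilde\alpha+\{\tilde\psi,\pi\}$, where $\tilde\alpha,\tilde\psi$ are the canonical liftings of $\alpha\in H^2(F)$, $\psi\in H^1(F)$. A character which kills $1+\mathfrak m_{K'}$ for all $K'$ is tame.

(K3) If $\mathrm{rsw}_n\beta=\pi^{-k}(\theta+\theta'\wedge d\log\pi)$, then $d\theta=0$ and $d\theta'=k\theta$.

In 2.2 and 2.3 only, conductors are normalized to be integers. The next lemma is a form of Kato's integrality theorem [K2, §7].

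**Lemma 2.2.** *Let $R$ be a regular local ring with regular parameters $a,b$ and $p\in aR$. Let $\beta\in\mathrm{Br}(R[1/ab])$ have conductors $n\ge1$ along $a$ and $n'$ along $b$. Assume that $p\in bR$ or that $\beta\in\mathrm{Br}(R[1/a])$. Then $\Theta=a^nb^{n'}\mathrm{rsw}_a(\beta)$ comes from $\Omega^2_R(\log ab)/a$. In the second case it comes from $\Omega^2_R(\log a)/a$.*

*Proof.* Let $k$ be the residue field and $V=\Omega^1_k\oplus k\,d\log a\oplus k\,d\log b$. Suppose that the assertion fails. Then some $b^j\Theta$ comes from a logarithmic form with nonzero value $\theta\in\Lambda^2V$, where either $j>0$, or we are in the second case, $j=0$, and $\theta$ has nonzero residue along $b$.

Let $k_0$ be the perfect closure of $k(T)$. Choose a $p$-basis of $k$, and let $b_1,\dots,b_m$ be the members whose differentials occur in $\theta$. Embed $k$ in $k'=k_0((t_1))\cdots((t_m))$ by $b_i\mapsto b_i+t_i$, fixing the other members. By [EGA, $0_{\rm III}$ 10.3.1], we may replace $R$ by a complete regular local ring with parameters $a,b$ and residue field $k'$. The conditions on $\theta$ persist.

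Now $[k:k^p]=p^m$, and the map $\mathrm{tr}\colon\Lambda^{m+2}V\cong\Omega^m_k\to H^{m+1}(k)$ is nonzero, as one sees by taking residues. Choose $z\in R$ and a symbol $\xi$ of $m$ units of $R[1/ab]$ such that $\mathrm{tr}(\bar z\,\theta\wedge d\log\xi)\neq0$. If $j=0$, choose the units in $R[1/a]$.

Consider $\gamma=\{\beta,1+a^nb^{n'+j}z,\xi\}$. Its residue vanishes at every height one prime other than $(a)$. By (K1), its iterated residue through $(a)$ is $\pm\mathrm{tr}(\bar z\,\theta\wedge d\log\xi)\ne0$. But the iterated residues in $H^{m+1}(k)$ have sum zero [K1, Proposition 1.7]. ∎

**Proposition 2.3.** *Let $P$ be a regular local ring with regular parameters $\tau,x_0,\dots,x_m$ and $p\in\tau P$. Let $\beta\in\mathrm{Br}(P[1/\tau])$. For $j\ge0$, let $h(j)$ be its conductor at the monomial valuation $v_j$ with $v_j(\tau)=1$, $v_j(x_i)=j$. Put $\nu_j=h(j)-h(j+1)$, and put $\Theta_j=\tau^{h(j)}\mathrm{rsw}_{v_j}(\beta)$ if $h(j)>0$.*

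1. *If $h(0)>0$, then $\Theta_0$, as a logarithmic form, has order $\ge\nu_0$ along the exceptional divisor of the blow-up of the closed point of $\mathrm{Spec}\,P/\tau$.*
2. *If $j\ge1$ and $h(j)>0$, then $\Theta_j$ is a sum of forms homogeneous in the $x_i/\tau^j$, with degrees in $[\nu_j,\nu_{j-1}]$.*
3. *The function $h$ is convex.*

*Proof.* Localizing $P[x_1/x_0,\dots,x_m/x_0]$ at $(\tau,x_0)$, we may assume $m=0$. Blow up repeatedly the closed point on the strict transform of $x_0=0$. We get a chain of divisors $E_0,E_1,\dots$ defining the $v_j$.

For $j\ge1$, the divisor $E_j$ is a projective line with coordinate $z=x_0/\tau^j$. It meets $E_{j+1}$ at $0$ and $E_{j-1}$ at $\infty$. The sheaf of logarithmic forms restricts on it to $\mathcal O\otimes V$, where $V$ is the fibre of $\Omega^1_P(\log\tau x_0)$.

Lemma 2.2 at $E_0\cap E_1$ gives 1. Applied at all closed points of $E_j$, it shows that $\Theta_j$ is a Laurent polynomial in $z$ with coefficients in $\Lambda^2V$ and exponents in $[\nu_j,\nu_{j-1}]$. This gives 2, and also $\nu_j\le\nu_{j-1}$ when $h(j)>0$. The inequality is clear when $h(j)=0$. ∎

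In particular, if $h$ is eventually zero, then $h(j)\le\max(h(0)-j,0)$.

**2.4.** Let $\mathcal X$ be smooth over $\mathcal O_K$ with geometrically integral special fibre. Its *Gauss field* $K(\mathcal X)$ is the fraction field of the completed local ring at the generic point of that fibre. For $\beta\in\mathrm{Br}(\mathcal X_K)$, let $\mathrm{sw}(\beta,\mathcal X)$ be its conductor over $K(\mathcal X)$. By (K1), it does not increase under base change, and it is preserved by tame base change.

## 3. On primitive Brauer classes

**3.1.** Let $\mathcal H$ be a smooth separated commutative group scheme over $\mathcal O_K$ with connected fibres. Let $\mathcal H^{(j)}$ be its $j$-th dilatation at the origin, whose points are those congruent to $0$ modulo $\pi^j$. For $j\ge1$, its special fibre is a vector group.

Let $\beta\in\mathrm{Br}(\mathcal H_K)$ be *primitive*, meaning that $\beta(x+y)=\beta(x)+\beta(y)$ on $\mathcal H_K\times\mathcal H_K$. Let $n\ge\mathrm{sw}(\beta,\mathcal H)$ be a positive element of $\varepsilon\mathbf Z$, and put $\Theta=\pi^{n/\varepsilon}\mathrm{rsw}_n\beta$. Let $\mathcal F$ be the function field of $\mathcal H_F$. Then $\Omega^2_{\mathcal F}(\log)$ is filtered with graded pieces
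$$\mathcal F\otimes\Omega^2_F(\log),\qquad\Omega^1_F(\log)\otimes\Omega^1_{\mathcal F/F},\qquad\Omega^2_{\mathcal F/F}.$$

Let $(\eta_i)$ be a basis of the invariant forms, and compare components in $\Theta(x+y)=\Theta(x)+\Theta(y)$. If $\sum_{i<j} f_{ij}\eta_i\wedge\eta_j$ is the image of $\Theta$ in the last piece, the coefficient of $\eta_i(x)\wedge\eta_j(y)$ gives $f_{ij}=0$. If $\sum\omega_i\otimes\eta_i$ is its image in the middle piece, then $\omega_i(x+y)=\omega_i(x)$, so the $\omega_i$ are constant. We obtain an $F$-linear map
$$\omega\colon\mathrm{Lie}\,\mathcal H_F\to\Omega^1_F(\log),$$
which we call the *linear part*. It commutes with base change. If $\omega=0$, the coefficients of $\Theta\in\mathcal F\otimes\Omega^2_F(\log)$ are homomorphisms $\mathcal H_F\to\mathbf G_a$. Unless otherwise stated, we take $n=\mathrm{sw}(\beta,\mathcal H)$.

**Lemma 3.2.** *Let $n=\mathrm{sw}(\beta,\mathcal H)$.*

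1. *For $g\in\mathcal H(\mathcal O_{K'})$, we have $\mathrm{sw}(\beta(g))\le n$.*
2. *If $n=0$ and $g$ reduces to $0$, then $\beta(g)=0$.*
3. *If $n>0$ and $f\colon\mathcal H'\to\mathcal H$ is a homomorphism of such group schemes, the linear part of $f^*\beta$ at level $n$ is $\omega\circ\mathrm{Lie}f$.*

*Proof.* Let $K''$ be the Gauss field of $\mathcal H$ over $K'$, with tautological point $y$. Both $y$ and $g+y$ define extensions $K(\mathcal H)\to K''$, and $\beta(g)=\beta(g+y)-\beta(y)$. As $K'\to K''$ preserves conductors by (K1), we get 1.

In 2, the two extensions agree on $K$ and on residue fields. So $\beta(g)$ dies in $K''$ by (K2). The map from $K'$ to $K''$ is injective on classes of conductor $0$, by (K2) and because the special fibre is smooth with a rational point. For 3, apply $\mathrm{rsw}_n$ to $\beta(f(x))=\beta(f(x)+y)-\beta(y)$ on $\mathcal H'\times\mathcal H$. ∎

**Proposition 3.3.** *Put $h(j)=\mathrm{sw}(\beta,\mathcal H^{(j)})$.*

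1. *If $h(0)>0$, then $h(1)\le h(0)-\varepsilon$. Equality holds if the linear part on $\mathcal H$ is nonzero.*
2. *If $j\ge1$, $h(j)>0$, and the linear part on $\mathcal H^{(j)}$ is zero, then $h(0)\ge h(j)+pj\varepsilon$.*

*Proof.* Apply Proposition 2.3 to the local ring at the origin of $\mathcal H_F$. Since $\beta(0)=0$, the class $\beta$ dies on a pointed étale neighbourhood of $0\in\mathcal H_K$. Hence it vanishes at all points close enough to $0$. So $h$ is eventually zero, which gives the inequality in 1. A nonzero invariant form has order exactly $1$, as a logarithmic form, along the exceptional divisor. Thus $\omega\ne0$ gives $\nu_0\le1$.

In 2, the coefficients of $\Theta_j$ are additive polynomials. By (K3) their partial derivatives vanish, so all their terms have degree $\ge p$. Hence $\nu_0\ge\dots\ge\nu_{j-1}\ge p$. ∎

**Corollary 3.4.** *Let $\mathcal H$ be semi-abelian and $s=\mathrm{sw}(\beta,\mathcal H)$. Then $h(j)=\max(s-j\varepsilon,0)$. Moreover $s$ is the least real number $\ge0$ such that $\beta(g)=0$ whenever $v(g)>s$. It suffices to test this over Gauss fields over finite tame extensions of $K$.*

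*Proof.* Since $\mathrm{Hom}(\mathcal H_F,\mathbf G_a)=0$, the linear part is nonzero if $s>0$. Convexity and Proposition 3.3 give the formula. Lemma 3.2.2 gives the vanishing. If $s>0$, then $\beta$ is nonzero at the Gauss point with $v(g)=s-\varepsilon$, and tame extensions make $\varepsilon$ arbitrarily small. ∎

A class $\chi\in H(L,G)$ defines a primitive class $\beta_\chi\in\mathrm{Br}(G)$ with $\beta_\chi(g)=\{\chi,g\}$. For a torus it is the cup product with the universal point. For an abelian variety it comes from $H^1(L,\mathrm{Pic}^0)$ by the Hochschild–Serre spectral sequence, normalized at $0$. We put $s(\chi)=\mathrm{sw}(\beta_\chi,\mathcal G)$. For $G=\mathbf G_m$, this is Kato's conductor of $\chi$, by Corollary 3.4.

## 4. Some extensions of small conductor

**4.1.** Let $c^{\rm nl}$ be the non-logarithmic conductor. We recall the following from [AS, §§3, 6] and [KS, 4.3–4.6].

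- We have $c\le c^{\rm nl}\le c+\varepsilon$, and $c=c^{\rm nl}$ if the ramification index is $1$.
- The conductor $c$ does not increase under base change, and is preserved by tame base change.
- If $L\ne K$ and $\mathcal O_L=\mathcal O_K[y]$, then $c^{\rm nl}(L/K)=d(L/K)+\max v(y-y')$, where $y'$ runs over the other conjugates of $y$.

Thus $\delta$, $\mathrm{Sw}_K(\chi)$ and $s(\chi)$ are unchanged by finite tame base change, which makes $\varepsilon$ as small as we wish.

**Lemma 4.2.**

1. *$\delta(LK'/K')\le\delta(L/K)$.*
2. *If $L/K$ is cyclic of degree $p$, then $c(L/K)=p\,\delta(L/K)/(p-1)$.*
3. *For $K\subset M\subset N$ finite separable, $c(N/K)\le c(M/K)+c(N/M)$.*

*Proof.* It suffices to prove each assertion up to a bounded multiple of $\varepsilon$. Then 1 follows from $d(LK'/K')\le d(L/K)$, and 2 follows from the monogenic formula.

For perfect $F$, assertion 3 follows from Herbrand's theorem: in the scale $v$, the function $\psi_{M/K}$ has slope $1$ beyond $c(M/K)$. In general, by [S1] there is $K'/K$ with ramification index $1$ and perfect residue field which preserves the non-logarithmic ramification groups of index $>\varepsilon$ of every finite Galois extension. Hence $c(N/K)\le\varepsilon+\max c(NK'/K')$, the maximum being over the composite fields. This reduces 3 to the perfect case. ∎

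**Proposition 4.3.** *Let $M_0/K$ be finite separable and let $t\in\varepsilon\mathbf Z_{>0}$. There is a finite separable extension $M/K$, with ramification index divisible by any prescribed power of $p$, satisfying the following conditions.*

(i) $c(M/K)\le t+2\varepsilon$.

(ii) *For every $\mathcal X$ as in 2.4 and every $\beta\in\mathrm{Br}(\mathcal X_K)$ killed by $M_0$,*
$$\mathrm{sw}(\beta,\mathcal X_{\mathcal O_M})\le\max(\mathrm{sw}(\beta,\mathcal X)-t,\,0).$$

*Proof.* Normalize $\varepsilon=1$. After an unramified extension of $K$, the residue extension of $M_0/K$ is purely inseparable. Let $y_0$ be a prime element of $M_0$, and let $y_1,\dots,y_m$ lift a $p$-basis of the residue extension. These elements generate $\mathcal O_{M_0}$. By regularity, $\mathcal O_{M_0}=\mathcal O_K[Y]_{\mathfrak m}/(f_0,\dots,f_m)$ with $f_i\in\mathcal O_K[Y]$.

Take $q=p^a$ with $a\ge t+2$. Adjoining $q$-th roots of all the $y_i$ gives a discrete valuation ring $\mathcal O_{M_1}=\mathcal O_K[Y]_{\mathfrak n}/(f_i(Y^q))$. Define
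$$\mathcal O_M=\mathcal O_K[Y]_{\mathfrak n}/(F_0,\dots,F_m),\qquad F_i=f_i(Y^q)-\pi^{t+1}Y_i .$$
This ring has dimension $\ge1$ and agrees with $\mathcal O_{M_1}$ modulo $\pi^{t+1}$. So it is a discrete valuation ring, finite over $\mathcal O_K$, with prime element $Y_0$. The fields $M$ and $M_1$ have the same ramification index $e$ over $K$, and $q$ divides $e$.

(i) At every geometric point $y$ of $\mathrm{Spec}\,M$, we have the congruence of polynomials
$$F(y+\pi\xi)\equiv-\pi^{t+2}\xi\pmod{\pi^{t+3}} .$$
So $M/K$ is separable, and $F$ maps the polydisc $v(Y-y)\ge1$ isomorphically onto the polydisc $v\ge t+2$. The former polydiscs each contain just one zero of $F$. They are therefore $[M:K]$ distinct connected components of the Abbes–Saito affinoid $v(F)\ge t+2$. Hence $c^{\rm nl}(M/K)\le t+2$.

(ii) The ring $\mathcal O_K[Y,U^{\pm1}]/(UY_0^e-\pi)$ surjects onto $\mathcal O_M$ and onto $\mathcal O_{M_1}$, and the two maps agree modulo $\pi^t$. Let $P$ be its local ring at the common closed point. It is regular, since $P/Y_0$ is. The kernels $I$ and $I_1$ satisfy $I+\pi^tP=I_1+\pi^tP$.

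The element $\tau=Y_0$, together with minimal generators of either kernel, forms a regular system of parameters. The two resulting families of valuations $v_j$ coincide for $j\le et$. Apply Proposition 2.3 to the local ring of $\mathcal X_P$ at the generic point of its closed fibre. We get convex functions $h$ and $h_1$ with $h(et)=h_1(et)$.

Let $K_j$ be the completion of $\mathrm{Frac}\,P$ at $v_j$. In the family attached to $I_1$, there is a map $\mathcal O_{M_0}\to P/I_1\to\mathcal O_{K_j}/\tau^j$. For large $j$, Hensel's lemma gives a $K$-embedding $M_0\to K_j$, so $h_1(j)=0$. Thus
$$h_1(et)\le\max(e\,\mathrm{sw}(\beta,\mathcal X)-et,\,0).$$

In the family attached to $I$, the same argument makes $K_j$, for large $j$, an extension of $M$ with ramification index $1$ and purely transcendental residue extension. So $h$ is eventually equal to $e\,\mathrm{sw}(\beta,\mathcal X_{\mathcal O_M})$. Being convex, $h$ is nonincreasing, and this value is at most $h(et)$. ∎

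## 5. The upper bound for semistable groups

**Proposition 5.1.** *If $L=K$, then $\mathrm{Sw}_K(\chi)\le s(\chi)$.*

*Proof.* Lemma 4.2.3 gives $\mathrm{Sw}_K(\chi)\le c(M/K)+\mathrm{Sw}_M(\chi_M)$. By Proposition 4.3 with $t=s(\chi)$ and small $\varepsilon$, we may assume $s(\chi)=0$.

We are then free to make finitely many *small extensions*, meaning extensions of arbitrarily small conductor. These include the tame ones. By Proposition 4.3, they can have ramification index divisible by any power of $p$. If $G$ is a torus, we split it and apply (K2).

*Good reduction.* By (K2), after a small extension $\beta_\chi$ is unramified along the special fibre of $\mathcal G$. By purity [Ce], it extends to $\mathcal G$. Pass to the strict henselization $\mathcal O$, with fraction field $K^{\rm nr}$. By Bertini's theorem, there is a smooth relative curve $C\subset\mathcal G$ which is a complete intersection of ample divisors. The Brauer group of a smooth proper curve over $\mathcal O$ vanishes [Gr, 3.1, 5.8], and $C$ has a section. So $\chi$ dies in $H^1(K^{\rm nr},J)$, where $J$ is the Jacobian of $C$.

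The map $\mathcal G^t\to J$ is a closed immersion. Indeed, let $\mathcal L\in\mathrm{Pic}^0$ on a geometric fibre of $\mathcal G$. An anti-ample line bundle there has cohomology only in top degree, so the Koszul complex gives $H^1(\mathcal I_C\otimes\mathcal L)=0$. If $\mathcal L|_C$ is trivial, then $\mathcal L$ has a nonzero section and is trivial. Taking $\mathcal L$ trivial gives injectivity on Lie algebras.

Thus $\chi$ is the boundary of a $K^{\rm nr}$-point of the abelian scheme $J/\mathcal G^t$. This point extends to $\mathcal O$, and it lifts to $J$ by smoothness. So $\chi$ dies over $K^{\rm nr}$.

*Semistable reduction.* Put $A=G^t$ and lift $\chi$ to the flat cohomology group $H^1(K,A[m])$, where $m$ is a power of $p$. Up to sign, $\{\chi,g\}$ is the cup product with the Kummer class of $g$. We use the Raynaud extensions [FC, Chapter III]
$$0\to T\to\tilde A\to B\to0,\qquad0\to T'\to\tilde G\to B^t\to0 .$$
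They have the same formal completions as the semi-abelian models of $A$ and $G$. The filtrations $T[m]\subset\tilde A[m]\subset A[m]$ and $T'[m]\subset\tilde G[m]\subset G[m]$ are dual under the Weil pairing, and the induced pairing on $B[m]\times B^t[m]$ is the Weil pairing of $B$.

The image of $\chi$ in $H^1(K,A[m]/\tilde A[m])$ kills the formal group of $T'$, so it is tame. Hence we may assume that $\chi$ comes from $H^1(K,\tilde A[m])$. Its image in $H^1(K,B[m])$ kills the formal group of $B^t$, because $\tilde G\to B^t$ is smooth. By the preceding case, after a small extension this image is the Kummer class of a point of $B(\mathcal O_K)$ which lifts to $\tilde A(\mathcal O_K)$.

Thus $\chi$ is the sum of classes from $H^1(\mathcal O_K,\tilde A[m])$ and from $H^1(K,T[m])$. By Kummer theory, the second class also becomes integral after a small extension. So $\chi$ extends to a torsor under a smooth model of $A$, and an unramified extension splits it. ∎

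## 6. Conductors on Weil restrictions

**6.1.** We return to 1.2. Put $d=d(L/K)$, so that $\delta\le d<\delta+\varepsilon$. Let $\beta\in\mathrm{Br}(\mathrm{Res}_{L/K}G)$ be the corestriction of the pull-back of $\beta_\chi$. It is primitive, and for $g\in G(L\otimes K')$ we have
$$\beta(g)=\sum_{L'}\mathrm{Cor}_{L'/K'}\{\chi,g_{L'}\},$$
where $L'$ runs over the factors of $L\otimes K'$.

For $\rho\ge0$ in $v(L^\times)$, let $\mathfrak m_\rho\subset\mathcal O_L$ be the ideal of valuation $\rho$. Let $\mathcal H_\rho$ be the Weil restriction to $\mathcal O_K$ of the dilatation of $\mathcal G$ of level $\mathfrak m_\rho$. Then $\mathcal H_\rho^{(1)}=\mathcal H_{\rho+\varepsilon}$.

Put $n(\rho)=\mathrm{sw}(\beta,\mathcal H_\rho)$. This function is nonincreasing by Lemma 3.2. Let $\rho_0$ be the least $\rho$ with $n(\rho)=0$. By Proposition 3.3.1, it exists and
$$n(\rho)\ge\rho_0-\rho. \tag{1}$$

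For an extension $K'/K$, put $A=\mathcal O_L\otimes\mathcal O_{K'}\subset B=\prod\mathcal O_{L'}$. Let $\mathfrak f$ be the largest ideal of $B$ contained in $A$. Trace duality and the maximality of $\mathfrak f$ give, respectively,
$$v(\mathfrak f_{L'})=d-d(L'/K'),\qquad\mathfrak f\not\subset\mathfrak m_{K'}A. \tag{2}$$

For an invertible ideal $\mathfrak a$ of $B$, let $\mathcal H(\mathfrak a)$ be the Weil restriction to $\mathcal O_{K'}$ of the dilatation of $\mathcal G_B$ of level $\mathfrak a$. If $\mathfrak a=\mathfrak m_\rho\mathfrak f$, then $A=B\times_{B/\mathfrak a}A/\mathfrak a$. Gluing with the zero section therefore defines a homomorphism
$$\mathcal H(\mathfrak m_\rho\mathfrak f)\to\mathcal H_\rho\otimes\mathcal O_{K'}. \tag{3}$$
It is the identity on generic fibres. On Lie algebras it is induced by $\mathfrak m_\rho\mathfrak f\subset\mathfrak m_\rho A$.

Finally, (K1), the projection formula, Lemma 3.2.1 and Corollary 3.4 give
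$$\mathrm{sw}(\beta,\mathcal H(\mathfrak a))\le\max_{L'}\,\max\bigl(s(\chi_{L'})-v(\mathfrak a_{L'}),\,0\bigr). \tag{4}$$

**Lemma 6.2.** *If $\mathrm{sw}(\beta,\mathcal H_\rho\otimes\mathcal O_M)=0$ for an extension $M/K$, then $(C_{\rho+d})$ holds for all $K'$ containing $M$. In particular, $(C_{\rho_0+d})$ holds.*

*Proof.* By (2), the ideal $\mathfrak m_{K'}\mathfrak m_\rho\mathfrak f$ has valuation $\rho+d-\delta(L'/K')+\varepsilon_{L'}$ in $L'$. Take $g\in G(L')$ with $v(g)>\rho+d-\delta(L'/K')$, and extend it by $0$ on the other factors. We get a point of $\mathcal H(\mathfrak m_\rho\mathfrak f)$ which reduces to $0$. Apply (3) and Lemma 3.2.2. ∎

**Proposition 6.3.** *If $\delta/(p-1)+3\varepsilon\le\rho<\rho_0$, then the linear part of $\beta$ on $\mathcal H_\rho$ is nonzero, and $n(\rho+\varepsilon)=n(\rho)-\varepsilon$.*

*Proof.* Lemma 6.2 for $K'\supset L$ and Corollary 3.4 give $s(\chi)\le\rho_0+d$. By (4), the function $n$ is therefore bounded by $\rho_0+d$.

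Suppose that the linear part is zero, and put $j=\lfloor\rho/\varepsilon\rfloor$. Proposition 3.3.2 and (1) give
$$\rho_0+\delta+\varepsilon>n(\rho-j\varepsilon)\ge n(\rho)+pj\varepsilon>\rho_0-\rho+p(\rho-\varepsilon).$$
Thus $(p-1)\rho<\delta+(p+1)\varepsilon$, contrary to the hypothesis. The last assertion follows from Proposition 3.3.1. ∎

**Proposition 6.4.** *Assume that the residue field $E$ of $L$ is purely inseparable over $F$, and that $\rho_0\ge\delta/(p-1)+4\varepsilon$. Then $\mathrm{Sw}_K(\chi)\ge\rho_0+d$.*

*Proof.* Put $e=e(L/K)$, $\rho=\rho_0-\varepsilon$ and $\sigma=\rho_0-\varepsilon_L$. By Proposition 6.3, $n(\rho)=n(\sigma)=\varepsilon$, and both linear parts are nonzero. The space $W=\mathrm{Lie}(\mathcal H_\rho)_F$ is a free $\mathcal O_L/\pi$-module, and the image of $\mathrm{Lie}(\mathcal H_\sigma)_F$ in it is $\pi_L^{e-1}W$. By Lemma 3.2.3, the linear part $\omega$ on $\mathcal H_\rho$ is nonzero on $\pi_L^{e-1}E\,w$ for some basis vector $w$ of $W$.

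The ring $E\otimes_F\bar F$ is local and Gorenstein. Let $u$ generate its socle. For a nonzero $F$-linear form $\ell$ on $E$, the pairing $\ell(xy)$ is nondegenerate, and it remains so over $\bar F$. So the kernel of $\ell\otimes1$ contains no nonzero ideal, and $\ell(u)\neq0$. Hence
$$\omega(\pi_L^{e-1}u\,w)\neq0\quad\text{in }\bar F\otimes\Omega^1_F(\log). \tag{5}$$

Let $M\supset L$ be a finite Galois extension of $K$ which splits $\chi$. By [KS, Theorem 3.1], there is $K'/K$, with residue field $F'$, such that $e(MK'/K')=1$ and $[F':F'^p]=p$. The construction in [KS, 3.2–3.4] sends a basis of $\Omega^1_F(\log)$ to forms $T_i\,dU$, where $dU\ne0$ and the $T_i$ are algebraically independent over $F$. So the map $\bar F\otimes\Omega^1_F(\log)\to\bar F'\otimes\Omega^1_{F'}(\log)$ is injective.

By (2), $\mathfrak f$ generates a nonzero ideal of $(\mathcal O_L/\pi)\otimes\bar F'$. This ideal contains the socle, which is spanned by $\pi_L^{e-1}u$. By (3), (5) and Lemma 3.2.3, we get $\mathrm{sw}(\beta,\mathcal H(\mathfrak m_\rho\mathfrak f))=\varepsilon$. By (2) and (4), some factor $L'$ satisfies
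$$s(\chi_{L'})\ge\rho_0+d-d(L'/K')>0 . \tag{6}$$

Let $M'=ML'$. It differs from $L'$, since $\chi_{L'}\neq0$. The extension $M'/K'$ has ramification index $1$ and a simple residue extension. So $\mathcal O_{M'}=\mathcal O_{K'}[y]$ for a unit $y$. Let $f$ be the minimal polynomial of $y$ over $L'$, and put $\gamma=v(f'(y))+\max v(y-y')$, where $y'$ runs over the other roots of $f$.

Let $\mathcal K$ be an extension of $L'$, and let $z\in\mathcal K$ satisfy $v(z)>\gamma$. By the Newton polygon, $f(X)+zf(0)$ has exactly one root at distance of valuation $>\max v(y-y')$ from each root of $f$. This matching is Galois equivariant. So the polynomial is the characteristic polynomial of an element $y_z\in M'\otimes_{L'}\mathcal K$, and $1+z=N(y_z/y)$. Since $M'$ splits $\chi$, the projection formula and (K1) give $s(\chi_{L'})\le\gamma$.

By 4.1 and (6), we conclude that
$$c(M/K)\ge c(M'/K')\ge d(L'/K')+\gamma\ge\rho_0+d.\qquad∎$$

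## 7. Coincidence of the two conductors

**7.1.** We prove (i) ⇒ (ii) in Theorem 1.3. Suppose that $(C_r)$ fails. By 4.1 and Lemma 4.2.1, we may assume that it fails for $K'=K$. So $\mathrm{Cor}_{L/K}\{\chi,g\}\ne0$ for some $g$ with $v(g)>r-\delta\ge\delta/(p-1)$.

Replace $K$ by its maximal unramified extension in $L$. Then make a totally ramified base change of large degree prime to $p[L:K]$. The corestriction stays nonzero, and we may assume $v(g)\ge\delta/(p-1)+5\varepsilon$.

Lemma 6.2 gives $v(g)\le\rho_0+d-\delta<\rho_0+\varepsilon$. So Proposition 6.4 applies, and
$$\mathrm{Sw}_K(\chi)\ge\rho_0+d\ge v(g)+\delta>r .$$

**7.2.** The implication (ii) ⇒ (iii) is trivial. We prove (iii) ⇒ (i). It suffices to fix $\mu>0$ and treat all cases with $r\ge p\delta/(p-1)+\mu$.

Let the *wild degree* be the degree of $L$ over the maximal tame subextension of $L/K$. We use induction on the wild degree, and then on $\lfloor4r/\mu\rfloor$. Condition (iii) is inherited by finite tame extensions of $K$. If the wild degree is $1$, we may assume $L=K$, and we apply Corollary 3.4 and Proposition 5.1.

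Otherwise, after a tame extension, the Galois group of the Galois closure of $L/K$ is its own wild inertia subgroup. Then $L$ contains a cyclic extension $L_1/K$ of degree $p$, with conductor $c_1>0$. By [KS, Theorem 1.3], $c_1=s(\chi_1)\in\varepsilon\mathbf Z$ for a character $\chi_1$ defining $L_1$. We may assume $\varepsilon\le\mu/20$. Choose $\mu'\in\varepsilon\mathbf Z\cap[\mu/2,\mu]$ and put $t=\min(c_1,\mu')$.

Passing to the Gauss field of $\mathcal H_\rho$ does not change $\delta$. So (iii) gives $n(\rho)=0$ for $\rho>r-\delta$, and hence $\rho_0\le r-\delta+\varepsilon$. Choose $\rho\in v(L^\times)$ with
$$r-\delta-t+3\varepsilon\le\rho<r-\delta-t+4\varepsilon .$$
Then $\rho\ge\delta/(p-1)+3\varepsilon$ and $\rho+t\ge\rho_0$. Proposition 6.3 gives $n(\rho)\le t$.

Apply Proposition 4.3 to $t$ and to a finite Galois extension $M_0/K$ which contains $L$ and splits $\chi$. Let $M$ be the resulting field, and put $r_1=r-t+5\varepsilon$. We have $\mathrm{sw}(\beta,\mathcal H_\rho\otimes\mathcal O_M)=0$. By Lemma 6.2, the class $\chi_{LM}$ satisfies $(C_{r_1})$ over $M$.

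We also have $s(\chi_{1,M})\le c_1-t$. By [KS, Theorem 1.3] and Lemma 4.2,
$$\delta(LM/M)\le\delta(L/L_1)+\tfrac{p-1}p(c_1-t)=\delta-\tfrac{p-1}p\,t .$$
Hence $r_1\ge p\,\delta(LM/M)/(p-1)+\mu$.

If $t=c_1$, then $L_1M/M$ is tame, and the wild degree drops. Otherwise the wild degree does not increase, and $r_1\le r-\mu/4$. In both cases the induction hypothesis gives $\mathrm{Sw}_M(\chi_{LM})\le r_1$. By Lemma 4.2.3,
$$\mathrm{Sw}_K(\chi)\le t+2\varepsilon+r_1=r+7\varepsilon .$$
Since $\varepsilon$ can be made arbitrarily small, Theorem 1.3 follows. ∎

**7.3.** We prove Theorem 1.4. We may assume that the residue extension of $L/K$ is purely inseparable. Make a totally ramified base change of large prime degree $\ell$, and form $\rho_0$, $d$ and $\varepsilon$ over the new base.

Lemma 6.2 and Theorem 1.3 give $\mathrm{Sw}_K(\chi)\le\rho_0+d$. For large $\ell$, this forces $\rho_0\ge\delta/(p-1)+4\varepsilon$. By Proposition 6.4,
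$$\mathrm{Sw}_K(\chi)=\rho_0+d\in\ell^{-1}v(L^\times).$$
Two different primes $\ell$ give the assertion. ∎

**7.4.** We prove Theorem 1.6. Let $F=\mathbf F_p(w,u_1,u_2)$ and $K=F((\pi))$, and let $m\ge4$. Define $L_i=K(y_i)$ by
$$y_1^p-\pi^{(p-1)m}y_1=u_1,\qquad y_2^p-\pi^{2(p-1)}y_2=u_2,$$
and put $L=L_1L_2$. Then $\mathcal O_L=\mathcal O_{L_1}\otimes\mathcal O_{L_2}$ and $\delta=(p-1)(m+2)$. We have $c(L_1/K)=pm$ and $r=pm+2p-11/2$.

Put $\rho=m-3$ and $n=p\rho+2(p-1)$. Let $\psi$ be the Artin–Schreier character of $L_2$ defined by $-w\pi^{-n}y_2^{p-1}$, and let $\chi=\psi_L$. Since $s(\psi)\le n$, the character $\psi$ satisfies $(C_{n+2(p-1)})$ for $L_2/K$. By Theorem 1.3, $\mathrm{Sw}_K(\psi)\le pm+p-4$. Hence
$$\mathrm{Sw}_K(\chi)\le\max(pm,\ pm+p-4)<r .$$

Now take $g=1+\pi^\rho y_1$. In the notation of 1.2, $v(g)=\rho>r-\delta$. Since $\mathrm{Tr}_{L_2/K}(y_2^{p-1})=-\pi^{2(p-1)}$, the character $\mathrm{Cor}_{L_2/K}\psi$ is defined by $w\pi^{-p\rho}$. Also
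$$N_{L_1/K}(g)=1+\pi^{p\rho}u_1-\pi^{(p-1)(m+\rho)},\qquad(p-1)(m+\rho)>p\rho .$$
Therefore $\mathrm{Cor}_{L/K}\{\chi,g\}=\{\mathrm{Cor}_{L_2/K}\psi,\ N_{L_1/K}g\}$ is the class of the form $w\pi^{-p\rho}\,d\log N_{L_1/K}(g)$.

This form is congruent to $w\,du_1$ modulo $\mathfrak m_K\Omega^1_{\mathcal O_K}(\log)$. So its class is the canonical lifting of the cyclic algebra $[wu_1,u_1)$ over $F$. That algebra is not split, because its residue at $u_1=0$, in the coordinates $wu_1,u_1,u_2$, is nonzero. Thus $(C_r)$ fails. ∎
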